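# A short proof of the degree asymptotics for preferential attachment with a change point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, Jin and Nobel found the limiting degree distribution of a preferential attachment tree whose parameter changes once. They showed that the change alters this distribution but preserves its tail exponent. We give a short, self-contained proof. Each vertex is scored by the probability that a birth chain, started from its present degree, ends at or below a given level. One telescoping sum then gives the limit law, and the memoryless property of the exponential distribution gives the tail, with explicit constants. The same sum yields the functional central limit theorem for leaves. We also treat the maximal degrees and determine the exact rate of the proposed change point estimator, which is slower than was stated.

## 1. Introduction

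Models of growing networks usually assume that the rule of growth is fixed. When the rule changes along the way, one would like to know which features of the final network register the change and which are set by its early history. Bhamidi, Jin and Nobel [3] answered this for linear preferential attachment trees. Their main result, [3, Theorem 2.1], identifies the limiting degree distribution and shows that its tail exponent depends only on the initial parameter. Their proof embeds the tree in a continuous time branching process.

This paper has two aims.

(a) We prove that theorem in full by an elementary argument, given in Sections 4.1–4.3. It uses no branching process and no earlier limit theorem for preferential attachment, and it applies to any finite number of change points.

(b) We derive the other results of [3], on maximal degrees, leaf counts and estimation. Two of their statements need correction, as explained in Remarks 2 and 3.

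All references to statements in [3] are to the arXiv version of August 2015.

### 1.1. Organization of the paper

Sections 1.2 and 1.3 define the model and the limit law. Section 2 states the results, and Section 3 relates them to earlier work. Section 4 proves the results on degrees. Sections 5 and 6 treat the leaves and the estimator.

### 1.2. Model formulation

Fix $\theta=(\alpha,\beta,\gamma)$ with $\alpha,\beta\ge0$ and $\gamma\in(0,1)$. Put $b(s)=\alpha$ for $0<s\le\gamma$ and $b(s)=\beta$ for $\gamma<s\le1$. For a given $n$, we grow trees $\mathcal T_1\subset\dots\subset\mathcal T_n$, where $\mathcal T_m$ has vertices $1,\dots,m$ and root $1$. Let $\mathcal F_m$ be the history up to time $m$.

Let $d_v(m)$ be one plus the number of children of $v$ in $\mathcal T_m$, so that $\sum_{v\le m}d_v(m)=2m-1$. We call this the degree of $v$. It differs from the graph degree only at the root, and there by one, which affects none of the results.

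Given $\mathcal F_m$, vertex $m+1$ attaches to $v\le m$ with probability $q_m(d_v(m))$, where

$$
q_m(j)=\frac{j+c}{(2+c)m-1},\qquad c=b\Big(\frac{m+1}{n}\Big). \tag{1.1}
$$

Note that $q_m(j)\le j/m$, because $j+c\le(1+c)j$ and $(2+c)m-1\ge(1+c)m$.

Write $N_n(k,m)$ for the number of vertices of degree $k$ in $\mathcal T_m$, and $N_n(k)=N_n(k,n)$.

### 1.3. Preliminary notation

For $c\ge0$, let $X_c^j$ be the pure birth chain that starts at $j$ and moves from $i$ to $i+1$ at rate $i+c$. Put $X_c=X_c^1$.

Let $D_\alpha=X_\alpha(T)$, where $T$ is an independent exponential variable of rate $2+\alpha$. Each jump of $X_\alpha$ competes with $T$, so

$$
\mathbb P(D_\alpha\ge k)=\prod_{j=1}^{k-1}\frac{j+\alpha}{j+2+2\alpha}\sim\frac{\Gamma(3+2\alpha)}{\Gamma(1+\alpha)}\,k^{-(2+\alpha)}. \tag{1.2}
$$

Its mass function $p_\alpha$ is the usual degree law without a change point, [3, (1.1)].

Let $a=(2+\beta)^{-1}\log(1/\gamma)$. Let $\mathsf{Age}$ be exponential of rate $2+\beta$, conditioned to be at most $a$. With all ingredients independent, define

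$$
D_\theta=\begin{cases}X_\beta^{D_\alpha}(a)&\text{with probability }\gamma,\\ X_\beta(\mathsf{Age})&\text{with probability }1-\gamma.\end{cases} \tag{1.3}
$$

This is the limit variable of [3]. Write $p_\theta$ for its mass function.

Throughout, $C$ and the constants implied by $O(\cdot)$ may depend on the model parameters and on $k$, but not on $n$ or on any time index.

## 2. Results

### 2.1. Asymptotics for the degree distribution

**Theorem 2.1.**

(i) *For each $k\ge1$ we have $\mathbb E\,(N_n(k)-np_\theta(k))^2\le Cn$. In particular, $N_n(k)/n\to p_\theta(k)$ in probability.*

(ii) *If $\alpha\ne\beta$, then $p_\theta\ne p_\alpha$.*

(iii) *For all $k\ge1$,*

$$
\gamma\,\mathbb P(D_\alpha\ge k)\le\mathbb P(D_\theta\ge k)\le\gamma^{-(2+\alpha)}\,\mathbb P(D_\alpha\ge k).
$$

*Hence there are $0<c<c'$ such that $ck^{-(2+\alpha)}\le\mathbb P(D_\theta\ge k)\le c'k^{-(2+\alpha)}$ for all $k\ge1$.*

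**Remark 1.** This contains all of [3, Theorem 2.1]. It adds the mean square bound in (i) and the explicit constants in (iii), which do not depend on $\beta$.

Let $M_n(1)\ge M_n(2)\ge\cdots$ be the ordered degrees of $\mathcal T_n$.

**Theorem 2.2.** *For each fixed $k$, the vectors $n^{-1/(2+\alpha)}(M_n(1),\dots,M_n(k))$ are tight and bounded away from zero in probability.*

**Remark 2.** The statement of [3, Theorem 2.2] has the exponent $(1+\alpha)/(2+\alpha)$. This is a misprint, and the proof there works with $1/(2+\alpha)$.

### 2.2. Change point detection

Put $\delta_c=(1+c)/(2+c)$, so that $p_c(1)=1/(1+\delta_c)$. Define

$$
w(t)=\begin{cases}t^{\delta_\alpha}&t\le\gamma,\\ \gamma^{\delta_\alpha}(t/\gamma)^{\delta_\beta}&t>\gamma,\end{cases}
\qquad\qquad \rho(t)=\frac1{t\,w(t)}\int_0^tw(s)\,ds .
$$

Evaluating the integral gives

$$
\rho(t)=p_\alpha(1)+\big(p_\beta(1)-p_\alpha(1)\big)\Big(1-(\gamma/t)^{1+\delta_\beta}\Big)_+ . \tag{2.1}
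$$

Let $\sigma^2(t)=\delta_{b(t)}\rho(t)\big(1-\delta_{b(t)}\rho(t)\big)$. With $B$ a standard Brownian motion, set $G(0)=0$ and

$$
G(t)=\frac1{w(t)}\int_0^tw(s)\sigma(s)\,dB(s).
$$

In the notation of [3], $\rho(t)=p_t^{(\infty)}$, $1/w=g$ and $w\sigma=\sigma_M$. So $G$ is the limit process defined there.

**Theorem 2.3.** *Let $G_n(t)=n^{-1/2}\big(N_n(1,nt)-nt\rho(t)\big)$, with the leaf count interpolated linearly and $N_n(1,0)=0$. Then $G_n\Rightarrow G$ in $D[0,1]$.*

Fix $\varepsilon\in(0,\gamma)$. Let $\omega_n=n^{-1/2}\log n$ and $\hat\rho_n(t)=N_n(1,\lfloor nt\rfloor)/\lfloor nt\rfloor$. Write $f[s,t]$ for the average of a function $f$ over $[s,t]$, with $f[s,s]=f(s)$. The estimator of [3] is

$$
\hat\gamma_n=\sup\Big\{t\in[\varepsilon,1]:D_n(t)\ge\sup_{[\varepsilon,1]}D_n-\omega_n\Big\},
\qquad D_n(t)=(1-t)\,\big|\hat\rho_n[\varepsilon,t]-\hat\rho_n[t,1]\big| .
$$

In [3] these averages are written as sums; integrals merely fix a rounding convention. We also consider

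$$
\tilde\gamma_n=\sup\big\{t\in[\varepsilon,1]:|\hat\rho_n(t)-\hat\rho_n(\varepsilon)|\le\omega_n\big\}.
$$

**Theorem 2.4.** *Assume $\alpha\ne\beta$, and let $\kappa=|\delta_\alpha-\delta_\beta|/(\gamma(1+\delta_\alpha))$. Both estimators are consistent. More precisely, in probability,*

$$
\frac{\hat\gamma_n-\gamma}{\sqrt{\omega_n}}\longrightarrow\sqrt{\frac{2(\gamma-\varepsilon)}{(1-\varepsilon)\kappa}},
\qquad\qquad
\frac{\tilde\gamma_n-\gamma}{\omega_n}\longrightarrow\frac1\kappa .
$$

**Remark 3.** Theorem 2.4 of [3] asserts that $\hat\gamma_n-\gamma=O_P(\omega_n)$. This rate is false: the error has exact order $n^{-1/4}\sqrt{\log n}$. The argument in [3, Lemma 6.1] needs the limit of $D_n$ to have a negative right derivative at $\gamma$, but that derivative is zero (Section 6). The estimator $\tilde\gamma_n$ does attain the asserted rate.

## 3. Discussion

### 3.1. Multiple change points

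Let $0=\gamma_0<\gamma_1<\dots<\gamma_{K+1}=1$. Take $b=\alpha$ on $(0,\gamma_1]$ and $b=\beta_i\ge0$ on $(\gamma_i,\gamma_{i+1}]$ for $1\le i\le K$. Put $a_i=(2+\beta_i)^{-1}\log(\gamma_{i+1}/\gamma_i)$. Construct $D_\theta$ as follows.

1. Choose an epoch $i\in\{0,\dots,K\}$ with probability $\gamma_{i+1}-\gamma_i$.
2. If $i=0$, start from $D_\alpha$. Otherwise start from $X_{\beta_i}(\mathsf{Age}_i)$, where $\mathsf{Age}_i$ is exponential of rate $2+\beta_i$ conditioned to be at most $a_i$.
3. For $j=i+1,\dots,K$ in turn, run the birth chain with parameter $\beta_j$ for time $a_j$.

Parts (i) and (iii) of Theorem 2.1 hold for this model, with $\gamma=\gamma_1$. This gives [3, Theorem 3.1]. The proofs in Section 4 are written to cover this case.

### 3.2. Change points in preferential attachment

Banerjee, Bhamidi and Carmichael [2] extend the convergence in Theorem 2.1 to general attachment functions, again through branching processes. Our $\tilde\gamma_n$ is a leaf-only variant of their threshold estimator. Before [3], Choi and Sethuraman [7] obtained a law of large numbers for linear attachment with piecewise continuous parameters. They deduce it from a large deviation principle and describe the limit by a system of differential equations. Other approaches to estimation appear in [8, 14].

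### 3.3. Proof techniques

The proof in [3] starts from the known limit law without a change point. It controls the size of the branching process after the change, cuts time into intervals of length $n^{-1/3}$, and bounds the number of vertices that reproduce within their interval of birth. Its tail bound uses random sums of Yule processes.

The classical alternative [4] solves recursions for the expected counts, one degree at a time, and then proves concentration. With a change point, one would still have to match the solution with (1.3).

Here a single identity, Lemma 4.1, gives the mean, the concentration and the form of the limit together. No recursion or differential equation has to be solved, and the periods before and after the change need no separate treatment.

The ingredients have precedents.

- Testing a particle system against a solution of the backward equation is a standard device. The closest use for preferential attachment that we know is by Brightwell and Luczak [5]. They weight degree counts by solutions of a backward recursion and relate the weights to a pure birth process. A backward martingale is also used in [1] for duplication-divergence graphs.
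- Britton [6] describes a typical degree by a birth chain started at a uniform time. Dereich and Mörters [9] study degree evolutions on a logarithmic time scale.
- The Gamma ratios in Section 4.4 are those of Móri [12].
- The use of a martingale central limit theorem for leaves follows [13] and [3].

What we contribute is the direct application of the backward weighting across the change point, the comparison that gives the tail, and the corrected analysis of the estimator.

## 4. Proofs

### 4.1. Preliminaries

Let $Z$ be the birth chain on the time interval $(0,1]$ that moves from $j$ to $j+1$ at rate

$$
\lambda(j,s)=\frac{j+b(s)}{(2+b(s))\,s}\le\frac js .
$$

Write $\mathbb P_{s,j}$ for its law when $Z(s)=j$. The rates are at most linear in $j$, so the chain does not explode. We use two elementary facts.

*Time change.* If $b=c$ on $(s,t]$, then under $\mathbb P_{s,j}$ the variable $Z(t)$ has the law of $X_c^j\big((2+c)^{-1}\log(t/s)\big)$.

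*Comparison.* If one birth chain starts no higher than another and has no larger rate at each state and time, then it is stochastically smaller. To see this, run the chains independently while they differ. While they agree, make every jump of the slower chain a jump of the faster one.

Now start $Z$ in state $1$ at a uniform time $U\in(0,1)$.

Given $U\le\gamma$, the variable $(2+\alpha)^{-1}\log(\gamma/U)$ is exponential of rate $2+\alpha$. So $Z(\gamma)$ has the law of $D_\alpha$, and $Z(1)$ has the law of $X_\beta^{D_\alpha}(a)$.

Given $U>\gamma$, the variable $(2+\beta)^{-1}\log(1/U)$ has the law of $\mathsf{Age}$. So $Z(1)$ has the law of $X_\beta(\mathsf{Age})$.

Therefore $Z(1)$ has the law of $D_\theta$, that is,

$$
\mathbb P(D_\theta\le k)=\int_0^1\mathbb P_{s,1}(Z(1)\le k)\,ds. \tag{4.1}
$$

With several change points, conditioning on the interval that contains $U$ gives the construction of Section 3.1 in the same way.

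### 4.2. Convergence of the degree distribution

Fix $k\ge1$, $n\ge2$ and a terminal time $t=\ell/n$ with $1\le\ell\le n$. For $1\le m\le\ell$, give a vertex of degree $j$ at time $m$ the score

$$
u_m(j)=\mathbb P_{m/n,\,j}(Z(t)\le k).
$$

For $m<\ell$, let $J_m$ be the degree in $\mathcal T_m$ of the vertex to which $m+1$ attaches. Put

$$
Y_m=u_{m+1}(J_m+1)-u_{m+1}(J_m),\qquad \xi_m=Y_m-\mathbb E(Y_m\mid\mathcal F_m).
$$

The $\xi_m$ are martingale differences, and $\mathbb E\,\xi_m^2\le1$ because $|Y_m|\le1$.

**Lemma 4.1.** *With an error bound that is deterministic and uniform in $\ell$,*

$$
\sum_{j\le k}N_n(j,\ell)=n\int_0^t\mathbb P_{s,1}(Z(t)\le k)\,ds+\sum_{m=1}^{\ell-1}\xi_m+O(\log n). \tag{4.2}
$$

**Proof.** Let $H_m=\sum_{v\le m}u_m(d_v(m))$ be the total score. Then $H_1=u_1(1)$, and $H_\ell$ is the left side of (4.2). Each step adds a vertex of degree one and raises one other degree, so

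$$
H_{m+1}=u_{m+1}(1)+\sum_{v\le m}u_{m+1}(d_v(m))+Y_m .
$$

Computing $\mathbb E(Y_m\mid\mathcal F_m)$ from (1.1), we obtain

$$
H_{m+1}-H_m=u_{m+1}(1)+\xi_m+\sum_{v\le m}r_m(d_v(m)), \tag{4.3}
$$

where

$$
r_m(j)=(1-q_m(j))\,u_{m+1}(j)+q_m(j)\,u_{m+1}(j+1)-u_m(j).
$$

For $j>k$ all three scores vanish, so $r_m(j)=0$.

For $j\le k$, the Markov property gives $u_m(j)=\mathbb E_{m/n,j}\,u_{m+1}\big(Z(\tfrac{m+1}n)\big)$. Let $P_1$ and $P_2$ be the probabilities that this chain jumps at least once and at least twice in $I=(\frac mn,\frac{m+1}n]$. Scores lie in $[0,1]$, so

$$
|r_m(j)|\le|q_m(j)-P_1|+P_2 .
$$

The bound $\lambda(i,s)\le i/s$ gives $P_1\le k/m$ and $P_2\le(k+1)^2/m^2$. If $b$ equals a constant $c$ on $I$, put $x=(j+c)/(2+c)\le k$. Then

$$
q_m(j)=\frac{x}{m-1/(2+c)}=\frac xm+O(m^{-2}),
\qquad
P_1=1-\Big(1+\frac1m\Big)^{-x}=\frac xm+O(m^{-2}).
$$

So the last sum in (4.3), which has $m$ terms, is $O(1/m)$. For each change point there is at most one step at which $b$ is not constant on $I$. At such a step the sum is $O(1)$, since $q_m(j)$ and $P_1$ are at most $k/m$.

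Summing (4.3) over $m$ gives

$$
H_\ell=\sum_{m=1}^{\ell}u_m(1)+\sum_{m=1}^{\ell-1}\xi_m+O(\log n).
$$

By comparison, $s\mapsto\mathbb P_{s,1}(Z(t)\le k)$ is nondecreasing, and it takes values in $[0,1]$. Hence $\sum_{m\le\ell}u_m(1)$ is within $1$ of the first term on the right of (4.2). ∎

**Proof of Theorem 2.1(i).** Take $\ell=n$. By (4.1), the first term on the right of (4.2) is $n\,\mathbb P(D_\theta\le k)$. By orthogonality, the second has mean square at most $n$. Subtracting the same estimate for $k-1$, which is trivial when $k=1$, proves the claim. ∎

**Proof of Theorem 2.1(ii).** Since $\lambda(1,s)=\delta_{b(s)}/s=w'(s)/w(s)$ for $s\ne\gamma$, we have

$$
\mathbb P_{s,1}(Z(t)=1)=w(s)/w(t). \tag{4.4}
$$

By (4.1), $p_\theta(1)=\rho(1)$. If $\alpha\ne\beta$, then $p_\alpha(1)\ne p_\beta(1)$, and (2.1) shows that $\rho(1)\ne p_\alpha(1)$. ∎

### 4.3. The tail exponent

**Proof of Theorem 2.1(iii).** Realize $D_\theta$ as $Z(1)$, with $Z(U)=1$. Given $U\le\gamma$, we have $Z(1)\ge Z(\gamma)$, and $Z(\gamma)$ has the law of $D_\alpha$. This is the lower bound.

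For the upper bound, observe that

$$
\lambda(j,s)\le(j+\alpha)\,h(s),\qquad h(s)=\frac1{(2+\alpha)s}+\frac{\mathbf 1\{s>\gamma\}}{s}.
$$

Put $L=\log(1/\gamma)$ and $T=(2+\alpha)^{-1}\log(1/U)$. Then $T$ is exponential of rate $2+\alpha$, and $\int_U^1h\le T+L$. By comparison and a time change, $D_\theta$ is stochastically smaller than $X_\alpha(T+L)$, with $X_\alpha$ independent of $T$.

By the memoryless property, $T+L$ has the law of $T$ given $T>L$. Therefore

$$
\mathbb P(D_\theta\ge k)\le\mathbb P\big(X_\alpha(T)\ge k\mid T>L\big)\le\frac{\mathbb P(D_\alpha\ge k)}{\mathbb P(T>L)}=\gamma^{-(2+\alpha)}\,\mathbb P(D_\alpha\ge k).
$$

The power law bounds follow from (1.2). This completes the proof of Theorem 2.1. ∎

### 4.4. The maximal degrees

**Proof of Theorem 2.2.** For $r>-1$, let $f_r(j)=\Gamma(j+\alpha+r)/\Gamma(j+\alpha)$. This is bounded above and below by positive multiples of $j^r$, and

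$$
(j+\alpha)\big(f_r(j+1)-f_r(j)\big)=rf_r(j).
$$

So for $v\le m$ and $m+1\le\gamma n$,

$$
\mathbb Ef_r(d_v(m+1))=\Big(1+\frac r{(2+\alpha)m-1}\Big)\,\mathbb Ef_r(d_v(m)). \tag{4.5}
$$

If $r>0$, each later step multiplies the expectation by at most $1+r/m$, because $q_m(j)\le(j+\alpha)/m$. The product of these later factors is bounded in $n$.

Taking $r=2(2+\alpha)$, we get $\mathbb E\,d_v(n)^r\le C(n/v)^2$ uniformly in $v\le n$. Summing over $v$ gives $\mathbb E\,M_n(1)^r\le Cn^2$, which proves tightness.

Taking $r=-1/2$ in (4.5), we get

$$
\mathbb E\,d_v(\lfloor\gamma n\rfloor)^{-1/2}\le Cn^{-1/(2(2+\alpha))}
$$

for $v\le k$ and large $n$. Since $M_n(k)\ge\min_{v\le k}d_v(\lfloor\gamma n\rfloor)$, Markov's inequality and a union bound give

$$
\mathbb P\big(M_n(k)\le\eta\, n^{1/(2+\alpha)}\big)\le C\sqrt\eta\qquad\text{for all }\eta>0. \qquad ∎
$$

## 5. The proportion of leaves

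We use the martingale functional central limit theorem in the following form ([10]; [11, Theorem 7.1.4]).

> Let $W_n$ be square integrable martingales on $[0,1]$ with $W_n(0)=0$, whose jumps are bounded by constants tending to zero. Suppose that, for every $t$, their predictable quadratic variations at time $t$ converge in probability to $\int_0^t\sigma^2(s)\,ds$, where $\sigma$ is bounded and deterministic. Then $W_n\Rightarrow W=\int_0^\cdot\sigma\,dB$ in $D[0,1]$.

**Proof of Theorem 2.3.** Put

$$
\pi_m=\mathbb P(J_m=1\mid\mathcal F_m)=q_m(1)N_n(1,m),
\qquad
W_n(t)=n^{-1/2}\sum_{m=1}^{\lfloor nt\rfloor-1}\big(\pi_m-\mathbf 1\{J_m=1\}\big).
$$

Apply Lemma 4.1 with $k=1$. By (4.4), $u_m(1)=w(m/n)/w(t)$, and $u_m(j)=0$ for $j\ge2$. Hence $\xi_m=u_{m+1}(1)\,(\pi_m-\mathbf 1\{J_m=1\})$. Uniformly over $t\in\{1/n,2/n,\dots,1\}$, this gives

$$
G_n(t)=\frac1{w(t)}\int_0^tw\,dW_n+O(\omega_n)=(\Phi W_n)(t)+O(\omega_n). \tag{5.1}
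$$

The second equality is integration by parts, with

$$
(\Phi x)(t)=x(t)-\frac1{w(t)}\int_0^tx(s)\,w'(s)\,ds,\qquad(\Phi x)(0)=0 .
$$

Lemma 4.1 also gives $N_n(1,\lfloor ns\rfloor)/n\to s\rho(s)$ in probability for each $s\in(0,1)$. So $\pi_{\lfloor ns\rfloor}\to\delta_{b(s)}\rho(s)$ in probability for $s\ne\gamma$. By bounded convergence,

$$
\frac1n\sum_{m<\lfloor nt\rfloor}\pi_m(1-\pi_m)\longrightarrow\int_0^t\sigma^2(s)\,ds\quad\text{in }L^1 .
$$

The jumps of $W_n$ are at most $n^{-1/2}$, so $W_n\Rightarrow W$.

The measure $w'(s)\,ds/w(t)$ is a probability measure on $[0,t]$. Hence the linear map $\Phi$ satisfies $\|\Phi x\|_\infty\le2\|x\|_\infty$, and $(\Phi x)(t)\to0$ as $t\downarrow0$ for every $x\in D[0,1]$. Skorokhod convergence to a continuous path is uniform, so the continuous mapping theorem gives $\Phi W_n\Rightarrow\Phi W$. Integration by parts shows that $\Phi W=G$.

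Finally, $G$ is continuous, and $G_n$ varies by $O(n^{-1/2})$ between consecutive grid points. So (5.1) yields $G_n\Rightarrow G$. ∎

## 6. Consistency of the estimators

**Proof of Theorem 2.4.** By Theorem 2.3,

$$
\sup_{[\varepsilon,1]}|\hat\rho_n-\rho|=O_P(n^{-1/2})=o_P(\omega_n). \tag{6.1}
$$

Both estimators have the form $t_n=\sup\{t\in[\varepsilon,1]:F_n(t)\le\omega_n\}$. Suppose that $\sup_{[\varepsilon,1]}|F_n-F|=o_P(\omega_n)$, where $F$ is continuous, zero on $[\varepsilon,\gamma]$ and strictly increasing on $[\gamma,1]$. For each $\eta\in(0,1)$, with probability tending to one,

$$
\{F\le(1-\eta)\omega_n\}\subset\{F_n\le\omega_n\}\subset\{F\le(1+\eta)\omega_n\}.
$$

It follows that $t_n>\gamma$ with probability tending to one, and that

$$
t_n\to\gamma,\qquad F(t_n)/\omega_n\to1\qquad\text{in probability}. \tag{6.2}
$$

Let $e(t)=|\rho(t)-\rho(\gamma)|$. By (2.1), $e$ has the properties required of $F$, and $e(\gamma+h)\sim\kappa h$ as $h\downarrow0$.

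For $\tilde\gamma_n$, take $F_n=|\hat\rho_n-\hat\rho_n(\varepsilon)|$ and $F=e$. Then (6.1) and (6.2) give $(\tilde\gamma_n-\gamma)/\omega_n\to1/\kappa$.

For $\hat\gamma_n$, take $F_n=\sup D_n-D_n$. Averaging does not increase the supremum norm, and $\rho$ is monotone. So by (6.1), $D_n$ is uniformly within $o_P(\omega_n)$ of

$$
D(t)=(1-t)\big(e[t,1]-e[\varepsilon,t]\big)=(1-\varepsilon)\big(e[\varepsilon,1]-e[\varepsilon,t]\big).
$$

We may therefore take $F(t)=\sup D-D(t)=(1-\varepsilon)\,e[\varepsilon,t]$. This function also has the required properties, and as $h\downarrow0$,

$$
F(\gamma+h)=\frac{1-\varepsilon}{\gamma+h-\varepsilon}\int_0^he(\gamma+x)\,dx\sim\frac{(1-\varepsilon)\kappa}{2(\gamma-\varepsilon)}\,h^2 .
$$

In particular, the right derivative of $D$ at $\gamma$ is zero. Substituting this expansion into (6.2) gives the stated limit for $(\hat\gamma_n-\gamma)/\sqrt{\omega_n}$. ∎
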